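\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\al}{\alpha}
\newcommand{\bl}{\operatorname{Bl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\zero}{\hat 0}
\newcommand{\sm}{\setminus}
\newcommand{\wti}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\title{Combinatorial blowups in arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06A07; Secondary 05E45, 14E15, 14M25, 52C35}
\keywords{Combinatorial blowups, building sets, nested sets, stellar subdivisions}

\begin{document}

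\begin{abstract}
Feichtner and Kozlov showed that blowing up a building set of a finite
meet-semilattice, from large elements to small ones, produces the complex of
nested sets. We remove the restriction on the order by blowing up dominant
transforms. For a set that generates the semilattice, all orders produce the
nested set complex if and only if the set is a building set and the
semilattice has no three-element interval. If one starts from the nerve of
the semilattice, all orders work for every building set of every semilattice.

We also determine, for every semilattice, all sequences of blowups in the
original sense that end in the nested set complex.
\end{abstract}

\maketitle

\section{Introduction}

We study the role of the order in the main theorem of Feichtner \& Kozlov
\cite[Thm.~3.4]{FK}. Let $\cg$ be a {\it building set} of a finite
meet-semilattice~$\cl$. That theorem states that {\it combinatorial blowups}
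at the elements of~$\cg$, carried out in a non-increasing order, turn $\cl$
into the face poset of the complex $\cn(\cg)$ of {\it nested sets}. It
describes both the strata of De Concini--Procesi models~\cite{DP} and a class
of simplicial subdivisions of fans.

Later combinatorial work has kept a restriction on the order. Feichtner \&
M\"uller~\cite{FMu} and \v{C}uki\'c \& Delucchi~\cite{CD} pass from one nested
set complex to another by stellar subdivisions along a chain of building
sets, and Backman \& Danner~\cite{BD} describe the convex geometry behind such
chains. Giordani, Pagaria \& Siconolfi~\cite{GPS} extend the theorem to local
lattices, and B\"aker~\cite{Ba} treats families that are not building sets;
both use non-increasing orders. In geometry more freedom is known.
Li~\cite[Thm.~1.3]{Li} allows every order whose initial segments are building
sets of the arrangements they generate, and Melrose \& Singer~\cite{MS} use a
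similar condition for boundary faces of manifolds with corners.

A combinatorial blowup removes all elements above its center, so we have to
say what it means to blow up one of them later. Following the geometric
practice of~\cite{Li}, we use its {\it dominant transform}, the filter
generated by the elements lying over it. The definition of~\cite{FK} extends
directly from principal filters to all filters, and nothing changes for
non-increasing orders. Our Main Theorem~\ref{thm_main} has two parts.
\begin{itemize}
\item[$\circ$] Starting from the {\it nerve} of~$\cl$, the complex of those
sets of join-irreducible elements that have a join, {\it every} order of
{\it every} building set $\cg$ produces $\cn(\cg)$. There is no hypothesis
on~$\cl$.
\item[$\circ$] Starting from $\cl$ itself, every order of a generating set
$\cg$ produces $\cn(\cg)$ if and only if $\cg$ is a building set and $\cl$ has
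no three-element interval.
\end{itemize}
The last condition holds for all intersection semilattices of hyperplane
arrangements and all face posets of fans. Under it we obtain a converse to
\cite[Thm.~3.4]{FK} as well: building sets are the only generating sets for
which all non-increasing orders give the same complex.

One may prefer to admit only the blowups of~\cite{FK}, whose centers are
single elements. For arbitrary $\cl$ we find all sequences of such blowups
that lead to $\cn(\cg)$, with no assumption on the centers
(Theorem~\ref{thm_class}). For simplicial complexes the answer shows that the
sufficient condition of Li and of Melrose \& Singer is also necessary.

The material is arranged as follows.

\noindent
{\bf Section 2.} We fix terminology, define blowups along dominant
transforms, and identify the properties that they preserve.

\noindent
{\bf Section 3.} We blow up building sets in arbitrary order, show that our
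hypotheses are necessary, and deduce the Main Theorem.

\noindent
{\bf Section 4.} We classify the sequences of blowups at elements that end in
a nested set complex. There is one condition for each inversion of the order.

\noindent
{\bf Section 5.} We make this classification explicit for hyperplane
arrangements and simplicial fans.

\noindent
{\bf Section 6.} We point out what remains open.


\section{Blowups of semilattices along filters}

\subsection{Poset Terminology}
\mbox{ }

\noindent
A {\it semilattice} is a finite meet-semilattice. Its least element
is~$\zero$, and a subset has a join exactly when it has an upper bound. An
{\it ideal} is a subset closed downwards, and a {\it filter} is one closed
upwards. A nonempty ideal is again a semilattice, whose joins are those of the
ambient semilattice that lie in the ideal. We identify a simplicial complex
with its poset of faces, the empty face included. We write $\ell(x)$ for the
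maximal length of a chain in $[\zero,x]$.

We call a semilattice {\it relatively complemented} if none of its intervals
has exactly three elements. By a theorem of Bj\"orner~\cite{Bj1} this agrees
with the usual meaning of the term. We need only the following consequence.

\begin{lm}\label{lm_atomic}
In a relatively complemented semilattice, each element of an interval $[p,q]$
is a join of atoms of $[p,q]$ and a meet of coatoms of $[p,q]$.
\end{lm}

\begin{proof}
Suppose that $a\in[p,q]$ is minimal among the elements that are not joins of
atoms, and let $b$ be the join of the atoms below~$a$. Then $p<b<a$, and all of
$[p,a)$ lies below~$b$. If $c\geq p$ is covered by~$b$, then
$[c,a]=\{c,b,a\}$, a contradiction. The second statement is dual.
\end{proof}

\subsection{Building Sets And Nested Sets}
\mbox{ }

\noindent
Let $\cl$ be a semilattice and $\cg\subseteq\cl\sm\{\zero\}$. Put
$F(x)=\max\cg_{\leq x}$. We say that $\cg$ {\it generates} $\cl$ if
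$x=\bigvee F(x)$ for all~$x$. It is a {\it building set} if the join map
\begin{equation}\label{eq_build}
\prod_{f\in F(x)}[\zero,f]\longrightarrow[\zero,x]
\end{equation}
is an isomorphism for all~$x$. For arbitrary~$\cg$, a subset $N\subseteq\cg$
is {\it nested} if every antichain in $N$ with at least two elements has a
join, and this join is not in~$\cg$. The nested sets form a simplicial
complex $\cn(\cg)$.

An element $x\neq\zero$ is {\it irreducible} if $[\zero,x]$ is not a product of
two posets with at least two elements each. We use three facts from
\cite[Props.~2.1, 2.3, 2.5, 2.8]{FK}.
\begin{itemize}
\item[(B1)] The set $\ci$ of irreducible elements is a building set, and every
building set contains it.
\item[(B2)] If $\cg$ is a building set, each element of $\cg_{\leq x}$ lies
below exactly one element of~$F(x)$.
\item[(B3)] If $\cg$ is a building set and $N$ is nested, then
$F(\bigvee N)=\max N$.
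\end{itemize}
The next lemma does not require a building set.

\begin{lm}\label{lm_nested}
{\rm (1)} If $N\subseteq\cg_{\leq x}$ is nested, so is $N\cup F(x)$.

\noindent
{\rm (2)} If $\cg$ generates~$\cl$, then $\cg_{\leq x}$ contains a nested set
with at least $\ell(x)$ elements.
\end{lm}

\begin{proof}
If an antichain in $\cg_{\leq x}$ has at least two elements and contains some
$f\in F(x)$, its join lies in $(f,x]$, hence not in~$\cg$. This gives~(1).
For~(2), take the union of the sets $F(c)$ along a longest chain in
$[\zero,x]$. It is nested by~(1), and each step of the chain contributes a new
element.
\end{proof}

\subsection{Dominant Transforms}
\mbox{ }

\noindent
To follow the elements of $\cl$ through a sequence of blowups, we keep track
of a map to~$\cl$.

\begin{df}
A {\bf semilattice over} $\cl$ is a semilattice $M$ with a map
$\pi:M\to\cl$ such that $\pi^{-1}(\zero)=\{\zero\}$, and
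$\pi(m\vee n)=\pi(m)\vee\pi(n)$ whenever $m\vee n$ exists. We say that $m$
{\bf lies over} $\pi(m)$, and that $m$ {\bf spans} $x\in\cl$ if some $u\leq m$
lies over~$x$. The filter $\wti x$ of all elements spanning $x$ is the
{\bf dominant transform} of $x$ in~$M$.
\end{df}

We write $M^x$ for the ideal $\{m\mid\pi(m)\leq x\}$. It is closed under the
joins that exist in~$M$, so it has a largest element below any given $m\in M$,
denoted $m|x$. Thus $m$ spans $x$ if and only if $m|x$ lies over~$x$.

\begin{df}
Let $U\subseteq M\sm\{\zero\}$ be a filter. The {\bf blowup} $\bl_UM$ is the
ideal of $M\times\{0<1\}$ that consists of
\begin{itemize}
\item[$\circ$] the pairs $(m,0)$ with $m\notin U$,
\item[$\circ$] the pairs $(m,1)$ with $m\notin U$ and $m\leq n$ for some
$n\in U$.
\end{itemize}
\end{df}

We abbreviate $(m,0)$ to~$m$. For $U=M_{\geq\al}$ we get exactly the
combinatorial blowup $\bl_\al M$ of \cite[Def.~3.1]{FK}, with
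$(m,1)=[\al,m]$; we call it a blowup {\it at an element}. For $U=\wti g$ with
$g\in\cl\sm\{\zero\}$ we write $(m,1)=[g,m]$. Setting
$\pi([g,m])=g\vee\pi(m)$ makes $\bl_{\wti g}M$ a semilattice over~$\cl$.

Given any order $G_1,\dots,G_t$ of~$\cg$, we put
\[
M_0=M,\qquad M_i=\bl_{\wti G_i}M_{i-1},\qquad \ch_i=\{G_1,\dots,G_i\},
\]
where $\wti G_i$ is formed in~$M_{i-1}$. Then $M_i$ is an ideal of
$2^{\ch_i}\times M$, and $\pi(N,y)=\bigvee N\vee\pi(y)$. We say that
$m=(N,y)$ {\it contains} $g$ if $g\in N$, we write $m+g$ for
$(N\cup\{g\},y)$, and we identify $(N,\zero)$ with~$N$.

The order is {\it non-increasing} if $G_i>G_j$ implies $i<j$.

\begin{df}
A semilattice $M$ over $\cl$ is {\bf ascending at} $x$ if every element of
$M^x$ is below an element over~$x$, and {\bf ascending} if this holds for
all~$x$. It is {\bf multiplicative} for a building set $\cg$ if, for all~$x$,
the join map $\prod_{f\in F(x)}M^f\to M^x$ is defined and is an isomorphism.
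\end{df}

In the multiplicative case, (\ref{eq_build}) shows for $m_f\in M^f$ that
\begin{equation}\label{eq_over}
\textstyle\bigvee_{f\in F(x)} m_f\text{ lies over }x
\quad\Longleftrightarrow\quad\text{each }m_f\text{ lies over }f.
\end{equation}

\begin{expl}\label{ex_nerve}
(1) With the identity map, $\cl$ is ascending, and multiplicative for every
building set. We denote its successive blowups by~$\cl_i$.

\noindent
(2) Let $J$ be the set of join-irreducible elements of~$\cl$, those that are
not the join of the elements strictly below them. The {\it nerve} $\Gamma$ of
$\cl$ is the simplicial complex of all subsets of $J$ that have a join, with
$\pi(S)=\bigvee S$. It is a variant of the crosscut complex, see~\cite{Bj2}.
The complex $\Gamma^x$ is the full simplex on $J_{\leq x}$, and its top face
lies over~$x$, so $\Gamma$ is ascending. A building set generates~$\cl$, hence
contains~$J$, so $\Gamma$ is multiplicative by~(B2). Its intervals are
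boolean, so it is relatively complemented.
\end{expl}

\begin{lm}\label{lm_step}
Let $M$ be a semilattice over~$\cl$, let $g\neq\zero$, and put
$M'=\bl_{\wti g}M$.
\begin{itemize}
\item[(1)] If $g\not\leq x$, then $(M')^x=M^x$. If $g\leq x$, then
$(M')^x=\bl_{\wti g}(M^x)$.
\item[(2)] If $M$ is multiplicative for a building set containing~$g$, so
is~$M'$.
\item[(3)] If $M$ is relatively complemented and ascending, so is~$M'$.
\item[(4)] For each $m'\in M'$, some element of $M$ spans everything that
$m'$ spans.
\end{itemize}
\end{lm}

\begin{proof}
(1) The first claim is clear. For the second, if $m\in M^x$ and
$m\leq n\in\wti g$, then $m\leq n|x\in\wti g\cap M^x$.

(2) By (1) we may assume $g\leq x$. Let $f_0$ be the unique element of $F(x)$
above~$g$. All elements over $g$ lie in~$M^{f_0}$, so an element $(m_f)$ of
$M^x\cong\prod M^f$ spans $g$ if and only if $m_{f_0}$ does. Hence
\[
\bl_{\wti g}(M^x)\;\cong\;\bl_{\wti g}(M^{f_0})\times\prod_{f\neq f_0}M^f,
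\]
again by the join map, and (1) gives the claim.

(3) An interval of $M'$ is the product of an interval of $M$ with a chain of
one or two elements, so it does not have three elements.

To see that $M'$ is ascending at~$x$, we may assume $g\leq x$. Let
$(m,\varepsilon)\in(M')^x$, and choose $m^*\geq m$ in $M$ over~$x$. If
$\varepsilon=1$, then $m$ is below an element of $\wti g\cap M^x$, so we can
choose $m^*\in\wti g$. If $\varepsilon=0$ and $m^*\notin\wti g$, we are done.
So let $m^*\in\wti g$, and let $n$ be maximal in $[m,m^*]\sm\wti g$. Every
atom $a$ of $[n,m^*]$ spans~$g$, and $a|g\not\leq n$. Therefore
$a=n\vee(a|g)$ and $\pi(a)=\pi(n)\vee g$. By Lemma~\ref{lm_atomic}, $m^*$ is
the join of these atoms, so $x=\pi(n)\vee g$. Thus $[g,n]$ lies over $x$ and
above $(m,\varepsilon)$.

(4) If $m'=m$, take~$m$. If $m'=[g,m]$, take any $n\in\wti g$ above~$m$. For
$u\leq m$, the element $u\vee(n|g)\leq n$ has the same image in $\cl$ as
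$[g,u]$.
\end{proof}

The next lemma describes what lies over an element after it has been blown up.

\begin{lm}\label{lm_persist}
Let $h=G_j$ and $i\geq j$.
\begin{itemize}
\item[(1)] Every element of $M_i$ over $h$ contains~$h$. More generally, let
$x\geq h$ with $(h,x]\cap\cg=\emptyset$. If all elements of $M_j$ over $x$
contain~$h$, then so do all elements of $M_i$ over~$x$.
\item[(2)] If $M_{j-1}$ is ascending at~$h$, then $m+h\in M_i$ for all
$m\in M_i^h$.
\end{itemize}
\end{lm}

\begin{proof}
For $i=j$ all claims follow from the definition of the blowup. We proceed by
induction; let $i>j$ and $g=G_i$.

(1) Suppose that $[g,m]$ lies over $x$ and does not contain~$h$. Then
$g\leq x$, so $h\not\leq g$. Choose $n\in\wti g$ above~$m$. The element
$m\vee(n|g)$ of $M_{i-1}$ lies over $x$ and does not contain~$h$, a
contradiction.

(2) By Lemma~\ref{lm_step}(1) we may assume $g<h$. Let
$m\in M_{i-1}^h\sm\wti g$. Then $m+h\in M_{i-1}$, and $m+h\notin\wti g$ because
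no element over $g$ contains~$h$. So $m+h\in M_i$. If moreover
$[g,m]\in M_i$, choose $n\in\wti g\cap M_{i-1}^h$ above~$m$. Then
$m+h\leq n+h\in\wti g$, and hence $[g,m+h]\in M_i$.
\end{proof}

\begin{lm}\label{lm_sub}
Assume that $M=\cl$ and $\cg$ contains the atoms of~$\cl$, or that $\cg$ is a
building set and $M$ is multiplicative. Then $M_t$ is a subcomplex of
$\cn(\cg)$, for every order of~$\cg$.
\end{lm}

\begin{proof}
Let $(N,y)\in M_t$. By Lemma~\ref{lm_persist}(1), $(\emptyset,y)$ spans no
element of~$\cg$. Hence $y=\zero$; in the second case this follows from
(\ref{eq_over}) with $x=\pi(y)$. All subsets of $N$ have joins in~$\cl$. An
antichain in $N$ with at least two elements and with join $g\in\cg$ would lie
over $g$ without containing~$g$. So $N$ is nested.
\end{proof}


\section{Sequences of blowups in arbitrary order}

\subsection{Reaching The Nested Set Complex}
\mbox{ }

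\noindent
By Lemma~\ref{lm_sub}, it remains to decide whether every nested set occurs.

\begin{prop}\label{prop_cone}
Let $G_1,\dots,G_t$ be any order of a building set~$\cg$, and let $M$ be
multiplicative. If $M_{i-1}$ is ascending at $G_i$ for every~$i$, then
$M_t=\cn(\cg)$.
\end{prop}

\begin{proof}
We show by induction on $|N|$ that each nested set $N$ lies in~$M_t$. This is
clear for $N=\emptyset$. If $N$ has a largest element~$h$, then
$N\sm\{h\}\in M_t^h$, and $N\in M_t$ by Lemma~\ref{lm_persist}(2). Otherwise
put $x=\bigvee N$. By (B3), $F(x)=\max N$, and by induction
$N_{\leq f}\in M_t^f$ for each $f\in F(x)$. By Lemma~\ref{lm_step}(2), $M_t$
is multiplicative. So these sets have a join in~$M_t$, which is their
union~$N$.
\end{proof}

For $M=\cl$ and a non-increasing order, Lemma~\ref{lm_step}(1) gives
$\cl_{i-1}^{G_i}=[\zero,G_i]$. Each step is then the blowup at the
element~$G_i$, and Proposition~\ref{prop_cone} is \cite[Thm.~3.4]{FK}. For
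other orders, Lemma~\ref{lm_step}(3) supplies the hypothesis of the
proposition, and we obtain the following.

\begin{thm}\label{thm_any}
Let $\cg$ be a building set of~$\cl$, and let $M$ be a semilattice over $\cl$
that is multiplicative, ascending and relatively complemented. Then
$M_t=\cn(\cg)$ for every order of~$\cg$. \qed
\end{thm}

\begin{expl}\label{ex_triangle}
In the boolean lattice on $\{1,2,3\}$, order a building set as
$12,13,123,1,2,3$. After two steps we have the complex with triangles
$\{1,12,13\}$, $\{3,12,13\}$ and $\{2,3,12\}$. The dominant transform of $123$
has two minimal elements, the edges $\{12,13\}$ and $\{3,12\}$, and the first
of them is not nested. The third step removes both. It leaves the cone with
apex $123$ over the pentagon $1,12,2,3,13$, which is the nested set complex.
The last three steps only rename vertices.
\end{expl}

\subsection{Necessity Of The Hypotheses}
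\mbox{ }

\noindent
We first show that a three-element interval can cause a loss at the first
step that no later step repairs.

\begin{prop}\label{prop_three}
Let $\cg$ generate~$\cl$, and suppose that $\cl$ has an interval
$\{z<w<x\}$. Then there is $g\in\cg$ such that $\cl_t$ is a proper subcomplex
of $\cn(\cg)$ for every order that begins with~$g$.
\end{prop}

\begin{proof}
Choose $g\in\cg$ with $g\leq w$ and $g\not\leq z$. Suppose that an element of
$\bl_g\cl$ spans both $z$ and~$x$. Since it spans~$x$, it has the form
$[g,y]$, with $g\vee u=x$ for some $u\leq y$. Since it spans~$z$, we have
$z\leq y$. Now $u\vee z$ lies in $[z,x]$ and is not above~$g$, so it
equals~$z$. This gives $x=g\vee u\leq w$, a contradiction.

By Lemma~\ref{lm_step}(4), no element of $\cl_t$ spans both $z$ and~$x$. Hence
$F(z)\cup F(x)$, which is nested by Lemma~\ref{lm_nested}, is not in~$\cl_t$.
Lemma~\ref{lm_sub} completes the proof.
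\end{proof}

When there are no such intervals, the conclusion of \cite[Thm.~3.4]{FK}
characterizes building sets.

\begin{thm}\label{thm_converse}
Let $\cl$ be relatively complemented and let $\cg$ generate~$\cl$. The
following are equivalent:
\begin{itemize}
\item[(1)] $\cg$ is a building set;
\item[(2)] for some order of~$\cg$, the posets $\cl_t$ and $\cn(\cg)$ are
isomorphic;
\item[(3)] $|N|\leq\ell(\bigvee N)$ for every nested set~$N$;
\item[(4)] all non-increasing orders of $\cg$ give the same subcomplex
$\cl_t$ of~$2^\cg$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with a test for~(1). Let $F(x)=\{f_1,\dots,f_k\}$. Only $k\geq2$
needs attention. Consider
\[
\psi:[\zero,x]\longrightarrow P=\prod_{i=1}^k[\zero,f_i],\qquad
y\longmapsto(y\wedge f_1,\dots,y\wedge f_k).
\]
As $\cg$ generates~$\cl$, the join map (\ref{eq_build}) is a left inverse
of~$\psi$. So $\psi$ is an order embedding. Its image $Q$ contains the top
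element $\hat1$ of $P$ and is closed under meets. By Lemma~\ref{lm_atomic},
(\ref{eq_build}) is an isomorphism as soon as $Q$ contains all coatoms of~$P$.

\smallskip\noindent
\underline{(1)$\Rightarrow$(2),(4)}: Apply Theorem~\ref{thm_any} to $M=\cl$.

\smallskip\noindent
\underline{(2)$\Rightarrow$(3)}: By Lemma~\ref{lm_sub} and counting,
$\cl_t=\cn(\cg)$. It suffices to show $|N|+\ell(y)\leq\ell(x)$ for all
$(N,y)\in\cl_i^x$. This holds for $i=0$. The left side is a strictly
increasing function of $(N,y)$. For a new element $[G_i,m]$ of~$\cl_i^x$, there
is $n>m$ in $\cl_{i-1}^x$, so the value at $[G_i,m]$ is at most the value
at~$n$. The bound follows by induction.

\smallskip\noindent
\underline{(3)$\Rightarrow$(1)}: By induction, assume that (\ref{eq_build}) is
an isomorphism for all elements strictly below~$x$. Call $z<x$ {\it long} if
$\ell(z)=\ell(x)-1$.

i) {\it If $\zero\neq d\leq x$, some long element is not above~$d$.} Among the
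chains $\zero=c_0<\dots<c_n=x$ with $n=\ell(x)$, choose one for which the first
index $j$ with $d\leq c_j$ is largest. If $j<n$, the interval
$[c_{j-1},c_{j+1}]$ has a fourth element~$c$. As the chain is longest,
$c\wedge c_j=c_{j-1}$, so $d\not\leq c$. Replacing $c_j$ by $c$ increases~$j$.
Thus $j=n$, and $c_{n-1}$ is as required.

ii) {\it A long element $z$ is above all but exactly one of the~$f_i$.} It is
not above all of them, since their join is~$x$. By Lemma~\ref{lm_nested} there
is a nested set $N\subseteq\cg_{\leq z}$ with $|N|\geq\ell(x)-1$, and
$N\cup F(x)$ is nested. By (3), at most one $f_i$ is missing from~$N$.

iii) By i) and ii), $f_i\wedge f_j=\zero$ for $i\neq j$. So the sets
$\cg_{\leq f_i}$ partition $\cg_{\leq x}$, and a subset of $\cg_{\leq x}$ with
join in $\cg$ lies in a single part. Hence a union of nested sets, one from
each part, is nested. Lemma~\ref{lm_nested}(2) and (3) give
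$\ell(x)\geq\sum_i\ell(f_i)$.

iv) Let $p$ be a coatom of~$P$. As $k\geq2$, we may number the $f_i$ so that
the first coordinate of $p$ is~$f_1$. Choose a long $z\not\geq f_1$. Then
$\psi(z)=(w,f_2,\dots,f_k)$ with $w<f_1$, and
\[
\ell(w)+\sum_{i\geq2}\ell(f_i)\;\geq\;\ell(z)\;\geq\;\sum_{i\geq1}\ell(f_i)-1.
\]
So $f_1$ covers~$w$. By iii), $F(z)$ is the disjoint union of $F(w)$ and
$\{f_2,\dots,f_k\}$. The induction hypothesis for $z$ and $w$ shows that
$[\zero,z]$ has as many elements as $P_{\leq\psi(z)}$, so
$P_{\leq\psi(z)}\subseteq Q$. In particular $q=p\wedge\psi(z)$ lies in~$Q$. The
interval $[q,\hat1]$ of $P$ is $\{q,p,\psi(z),\hat1\}$. Since $Q$ has no
three-element interval, $p\in Q$.

\smallskip\noindent
\underline{(4)$\Rightarrow$(1)}: Let $K$ be the common complex. It is
ascending by Lemma~\ref{lm_step}(3). For $f\in F(x)$, choose a non-increasing
order in which $f=G_j$ is the first element of~$\cg_{\leq x}$. Then
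$\cl_j^x=\bl_f[\zero,x]$, where all elements over $x$ contain~$f$. By
Lemma~\ref{lm_persist}(1), the same holds in~$K$. So every face of $K$ over
$x$ contains~$F(x)$.

Let $u$ be a coatom of $[\zero,f_i]$. By Lemma~\ref{lm_atomic} there is a
coatom $z$ of $[\zero,x]$ with $z\geq u$ and $z\not\geq f_i$. Choose faces
$N\subseteq N'$ of $K$ over $z$ and over~$x$, respectively. As $f_i\in N'$, the
set $N\cup\{f_i\}$ is a face. It lies over~$x$, so it contains~$F(x)$. Hence
$f_j\leq z$ for all $j\neq i$, and $\psi(z)=(f_1,\dots,u,\dots,f_k)$. Thus $Q$
contains every coatom of~$P$.
\end{proof}

Example~\ref{ex_nerve} and the last three results combine to our Main Theorem.

\begin{thm}\label{thm_main}
Let $\cl$ be any semilattice, $\Gamma$ its nerve, and
$\cg\subseteq\cl\sm\{\zero\}$ a set of $t$ elements that generates~$\cl$.
\begin{itemize}
\item[(1)] If $\cg$ is a building set, then $\Gamma_t=\cn(\cg)$ for every
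order of~$\cg$.
\item[(2)] The poset $\cl_t$ is isomorphic to $\cn(\cg)$ for every order of
$\cg$ if and only if $\cg$ is a building set and $\cl$ has no three-element
interval. In that case $\cl_t=\cn(\cg)$.
\end{itemize}
\end{thm}

\begin{proof}
Part~(1) and the sufficiency in~(2) are Theorem~\ref{thm_any} for $M=\Gamma$
and for $M=\cl$. If all orders give a poset isomorphic to $\cn(\cg)$, then
$\cl$ is relatively complemented by Proposition~\ref{prop_three}, and $\cg$ is
a building set by Theorem~\ref{thm_converse}.
\end{proof}


\section{Sequences of blowups at elements}

In this section $\cl$ is an arbitrary semilattice and $\cg$ is a building set.

\subsection{Factorizations}
\mbox{ }

\noindent
Let $M$ be a semilattice over $\cl$ and $\zero\neq\al\in M$. The {\it blowdown}
$\beta:\bl_\al M\to M$ is the order-preserving map with $\beta(m)=m$ and
$\beta([\al,m])=\al\vee m$. We regard $\bl_\al M$ as a semilattice over $\cl$
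by means of $\pi\circ\beta$. The blowup is {\it trivial} if $\beta$ is an
isomorphism.

\begin{df}
A {\bf factorization} of $\cn(\cg)$ is a sequence of nontrivial blowups
$R_i=\bl_{\al_i}R_{i-1}$, $1\leq i\leq r$, at arbitrary elements
$\al_i\in R_{i-1}\sm\{\zero\}$, where $R_0=\cl$, such that some isomorphism
$R_r\cong\cn(\cg)$ carries $\pi$ to the map $N\mapsto\bigvee N$.
\end{df}

\begin{df}
A semilattice $M$ over $\cl$ is {\bf tame at} $x$ if there is a least element
$s(x)$ among those over~$x$, and $m\vee s(x)$ exists for all $m\in M^x$. It is
{\bf tame} if it is tame at every~$x$. An order of $\cg$ is {\bf admissible}
if all $\cl_i$ are tame.
\end{df}

Equivalently, $M$ is tame at $x$ if $\wti x$ is a principal filter and $M$ is
ascending at~$x$. The semilattice $\cl$ is tame. So is $\cn(\cg)$, with
$s(x)=F(x)$, by (B3) and Lemma~\ref{lm_nested}(1).

A blowdown need not be surjective, as the blowup of a three-element chain at
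its atom shows. However, this can be detected in~$\cl$.

\begin{lm}\label{lm_surj}
Let $R_0=\cl$ and $R_i=\bl_{\al_i}R_{i-1}$ for $1\leq i\leq r$. If
$\pi:R_r\to\cl$ is surjective, then so is each blowdown
$\beta_i:R_i\to R_{i-1}$.
\end{lm}

\begin{proof}
We view $R_i$ as an ideal of $2^{\{1,\dots,i\}}\times\cl$. Let $\al_i=(A,a)$.
We need a preimage for each $(N,y)\geq\al_i$. If $A\neq\emptyset$, take
$[\al_i,(N\sm A,y)]$.

Let $A=\emptyset$. The element $y$ belongs to $R_0,\dots,R_{i-1}$, and we claim
that $R_j^y=[\zero,y]$ for $j<i$. Indeed, if $R_{j-1}^y=[\zero,y]$, then
$\al_j\not\leq y$ means $\pi(\al_j)\not\leq y$, so $R_j^y=R_{j-1}^y$. Thus $y$
is the only element of $R_{i-1}$ over~$y$. By assumption some element of $R_i$
lies over~$y$, and it must blow down to~$y$. So there is $z\not\geq a$ with
$z\vee a=y$, and $[\al_i,(N,z)]$ is a preimage of $(N,y)$.
\end{proof}

\begin{prop}\label{prop_fact}
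For an admissible order, the sequence $\cl_0,\dots,\cl_t$ with its trivial
steps deleted is a factorization of $\cn(\cg)$. Every factorization arises in
this way.
\end{prop}

\begin{proof}
In an admissible order, step $i$ is the blowup at the element $s(G_i)$, and
$\cl_t=\cn(\cg)$ by Proposition~\ref{prop_cone}.

Conversely, take a factorization. By Lemma~\ref{lm_surj}, the composite
blowdowns $\rho_i:\cn(\cg)\to R_i$ are surjective. They preserve the order and
commute with~$\pi$. Therefore $R_i$ is ascending, and $\rho_i(F(x))$ is its
least element over~$x$. So each $R_i$ is tame.

Put $G_i=\pi(\al_i)$. The atom $e_i=[\al_i,\zero]$ of $R_i$ lies over~$G_i$, so
it is the least element over~$G_i$, that is, $e_i=\rho_i(F(G_i))$. For
$f\in F(G_i)$ we get $\zero\neq\rho_i(\{f\})\leq e_i$, hence $f=G_i$. Thus
$G_i\in\cg$. Moreover $\al_i=\beta_i(e_i)=\rho_{i-1}(F(G_i))$ is the least
element of $R_{i-1}$ over~$G_i$, so step $i$ is the blowup along~$\wti G_i$.

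The $G_i$ are distinct. Otherwise let $j>i$ be the first index with $G_j=G_i$.
An atom disappears only when it is the center, so $e_i\in R_{j-1}$, and hence
$\al_j=e_i=(\{i\},\zero)$. But blowing up this element only renames $i$ as~$j$,
and is trivial.

Finally, append the remaining elements of $\cg$ in any order. The additional
steps are blowups of the complex $\cn(\cg)$ at vertices, which are trivial. The
resulting order is admissible.
\end{proof}

\subsection{A Criterion For Admissibility}
\mbox{ }

\noindent
The following notion generalizes disjointness of two faces of a simplex.

\begin{df}
Elements $a,b$ of a semilattice are {\bf independent} if $a\vee b$ exists and,
for every $m$ such that $m\vee a\vee b$ exists,
\[
m\vee a\geq b\;\Rightarrow\;m\geq b
\qquad\text{and}\qquad
m\vee b\geq a\;\Rightarrow\;m\geq a .
\]
For a tame $M$ and $\zero<g<x$, we say that $g$ is {\bf compatible with} $x$
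in $M$ if there is $c\in M^x$, independent of $s(g)$ in~$M^x$, such that
$s(x)=c$ or $s(x)=s(g)\vee c$.
\end{df}

\begin{lm}\label{lm_comp}
Let $M$ be tame, $\zero<g<x$, $\al=s(g)$, and $M'=\bl_\al M$. If $g$ is
compatible with~$x$, then $M'$ is tame at~$x$. The converse holds if the
blowdown $\beta:M'\to M$ is surjective.
\end{lm}

\begin{proof}
By Lemma~\ref{lm_step}(1) we may work inside $M^x$ and $(M')^x$.

Let $c$ be as in the definition. Taking $m=\zero$ shows $c\not\geq\al$. Put
$s'=c$ if $s(x)=c$, and $s'=[\al,c]$ otherwise; then $s'$ lies over~$x$. If
$m\not\geq\al$ lies over~$x$, then $s(x)\not\geq\al$, so $s'=s(x)\leq m$. If
$[\al,m]$ lies over~$x$, then $m\vee\al\geq s(x)\geq c$, so $m\geq c$ and
$[\al,m]\geq s'$. Thus $s'$ is the least element over~$x$.

Let $m\not\geq\al$. The join $m\vee c$ exists because $c\leq s(x)$, and
$m\vee c\not\geq\al$ by independence. If $m\vee\al$ exists, so does
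$m\vee\al\vee s(x)$, and $[\al,m\vee c]$ is an upper bound for $m$, $[\al,m]$
and~$s'$. If it does not exist, then $s(x)\not\geq\al$, so $s'=c$, and
$m\vee c$ is an upper bound for $m$ and~$s'$. Hence $M'$ is tame at~$x$.

Conversely, let $M'$ be tame at~$x$, and write its least element $s'$ over $x$
as $c$ or as $[\al,c]$. Since $\beta$ is surjective, $s(x)=\beta(s')$, which
is $c$ or $\al\vee c$. The join $\al\vee c$ exists because $\al\vee s(x)$ does.
Suppose that $m\vee\al\vee c$ exists. For $m\geq\al$ both implications in the
definition of independence are clear. Otherwise $[\al,m]$ has a join
with~$s'$, so $m\vee c\not\geq\al$. If in addition $m\vee\al\geq c$, then
$m\vee\al\geq s(x)$. So $[\al,m]$ lies over~$x$, hence above~$s'$, and
$m\geq c$.
\end{proof}

\begin{lm}\label{lm_tame}
{\rm (1)} If $\cl_0,\dots,\cl_{i-1}$ are tame, then $\cl_i$ is tame at each
$h\in\ch_i$, and $s(h)$ is the atom~$\{h\}$.

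\noindent
{\rm (2)} If $M$ is multiplicative for a building set and tame at all elements
of that set, then $M$ is tame, and $s(x)=\bigvee_{f\in F(x)}s(f)$.
\end{lm}

\begin{proof}
Part (1) restates Lemma~\ref{lm_persist}. Part (2) follows from
(\ref{eq_over}), since joins in $M^x\cong\prod M^f$ are formed coordinatewise.
\end{proof}

\begin{thm}\label{thm_class}
Let $\cg$ be a building set of an arbitrary semilattice~$\cl$. An order of
$\cg$ is admissible if and only if, successively for $i=1,\dots,t$,
\begin{equation}\label{eq_inv}
G_i\text{ is compatible with }G_j\text{ in }\cl_{i-1}
\quad\text{whenever } j>i \text{ and } G_j>G_i .
\end{equation}
Up to trivial steps, the factorizations of $\cn(\cg)$ are exactly the
sequences of blowups given by these orders.
\end{thm}

\begin{proof}
Assume that $\cl_0,\dots,\cl_{i-1}$ are tame, so that (\ref{eq_inv}) makes
sense for~$i$, and assume that it holds. Then $\cl_i$ is tame at $G_j$ for
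$j\leq i$ by Lemma~\ref{lm_tame}(1). For $j>i$ it is tame at $G_j$ by
Lemma~\ref{lm_comp} if $G_j>G_i$, and by Lemma~\ref{lm_step}(1) otherwise. So
$\cl_i$ is tame by Lemmas~\ref{lm_step}(2) and~\ref{lm_tame}(2).

Conversely, for an admissible order $\pi:\cl_t\to\cl$ is surjective, and
(\ref{eq_inv}) follows from Lemmas~\ref{lm_surj} and~\ref{lm_comp}. The last
assertion is Proposition~\ref{prop_fact}.
\end{proof}

The orders of \cite[Thm.~3.4]{FK} are precisely those for which
(\ref{eq_inv}) is vacuous.

\begin{rem}
Although $\cl_i$ can be exponentially larger than~$\cl$, the criterion can be
tested in time polynomial in~$|\cl|$. Membership of a pair $(N,y)$ in $\cl_i$
is decided by blowing down $i$ times. If $(A,a)$ and $(C,c)$ are independent,
then $A\cap C=\emptyset$, as $m=(C\sm A,c)$ shows. For disjoint $A$ and $C$ it
suffices to test the elements $m=(A\cup C,y)$ with $y\in\cl$. Disjointness also
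leaves at most $|\cl|+1$ candidates for the element that establishes
compatibility, and the proof of Lemma~\ref{lm_comp} gives the new~$s(G_j)$.
\end{rem}


\section{Instances of admissible orders}

\subsection{Hyperplane Arrangements}
\mbox{ }

\noindent
In the intersection semilattice of an affine hyperplane arrangement, all
intervals are geometric lattices, and none has three elements. So every order
of a building set gives the nested set complex by Theorem~\ref{thm_main}. We
now determine the orders for which all centers are elements.

\begin{thm}\label{thm_geom}
An order of a building set $\cg$ of $\cl$ is admissible if
\begin{itemize}
\item[(a)] each irreducible element precedes all elements of $\cg$ strictly
below it, and
\item[(b)] $\ch_i\cup\ci$ is a building set for every~$i$.
\end{itemize}
If all intervals $[\zero,x]$ of $\cl$ are geometric lattices, these conditions
are also necessary.
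\end{thm}

\begin{proof}
Assume (a) and (b), and let $\cl_0,\dots,\cl_{i-1}$ be tame. By
Lemma~\ref{lm_step}(2), $\cl_i$ is multiplicative for $\ch_i\cup\ci$. For
$x\in\ci\sm\ch_i$, condition (a) gives $\cl_i^x=[\zero,x]$. So $\cl_i$ is tame
by Lemma~\ref{lm_tame}.

Now let the lower intervals be geometric and the order admissible. By
Lemmas~\ref{lm_surj} and~\ref{lm_comp}, $G_i$ is compatible in $\cl_{i-1}$ with
every $x>G_i$.

\smallskip\noindent
{\bf Step 1:} {\it If $x$ is irreducible, $a$ and $c$ are independent in
$[\zero,x]$, and $a\vee c=x$, then $a=\zero$ or $a=x$.}

\noindent
Let $a<x$, and let $e\leq x$ be an atom not below~$a$. Extend a basis of $a$,
by $e$ and further atoms, to a basis of~$x$, and let $z$ be the join of the
added atoms. From $z\vee a\geq c$ we get $z\geq c$. Since
$\rk c\geq\rk x-\rk a=\rk z$, we have $z=c$. So each atom of $[\zero,x]$ is
below $a$ or below~$c$, and $\rk a+\rk c=\rk x$. The matroid is therefore a
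direct sum, and $[\zero,x]\cong[\zero,a]\times[\zero,c]$. As $c\neq\zero$, we
conclude that $a=\zero$.

\smallskip\noindent
{\bf Step 2:} {\it Condition {\rm (a)} holds.}

\noindent
Let $x$ be irreducible and let $G_i$ be the first element of~$\cg_{\leq x}$.
Then $\cl_{i-1}^x=[\zero,x]$. If $G_i<x$, compatibility gives an element $c$
independent of $G_i$ with $G_i\vee c=x$, contrary to Step~1.

\smallskip\noindent
{\bf Step 3:} {\it Condition {\rm (b)} holds.}

\noindent
For $i=0$ this is (B1). Assume that $\ch_{i-1}\cup\ci$ is a building set, and
put $g=G_i$ and $M=\cl_{i-1}$. We have to check (\ref{eq_build}) for $x\geq g$.
Let $f_1,\dots,f_k$ be the maximal elements of $\ch_{i-1}\cup\ci$ below~$x$,
and put $g_j=g\wedge f_j$, so that $g=\bigvee g_j$. If only one $g_j$ is
nonzero, adding $g$ does not change the maximal elements. If each $g_j$ is
$\zero$ or~$f_j$, adding $g$ replaces some of the $f_j$ by their join. In both
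cases (\ref{eq_build}) remains an isomorphism.

Otherwise we may assume that $\zero<g_1<f_1$ and
$g'=g_2\vee\dots\vee g_k\neq\zero$. Put $x'=f_1\vee g'$. The decomposition
$M^x\cong\prod M^{f_j}$ restricts to $M^{x'}\cong M^{f_1}\times M^{g'}$, and
\[
s(g)=(s(g_1),s(g')),\qquad s(x')=(s(f_1),s(g')).
\]
These two elements are not independent, as $m=(s(f_1),\zero)$ shows. Since $g$
is compatible with~$x'$, we get $s(x')=s(g)\vee(c_1,c')$ with $(c_1,c')$
independent of~$s(g)$. In particular $s(f_1)=s(g_1)\vee c_1$.

If $f_1\in\ch_{i-1}$, then $s(f_1)$ is an atom. This forces $s(g_1)=s(f_1)$,
which contradicts $g_1<f_1$. So $f_1\in\ci\sm\ch_{i-1}$, and
$M^{f_1}=[\zero,f_1]$ by~(a). Testing with the elements $(y,s(g'))$ shows that
$g_1$ and $c_1$ are independent in $[\zero,f_1]$. Their join is~$f_1$, contrary
to Step~1.
\end{proof}

\subsection{Stellar Subdivisions Of Fans}
\mbox{ }

\noindent
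Let $\cl$ be the face poset of a fan~$\Sigma$. It is graded and its intervals
of length two have four elements, so it is relatively complemented. Stellar
subdivisions are blowups at elements \cite[Prop.~4.9]{FK}, and $\pi$ sends a
cone to the smallest cone of $\Sigma$ containing it.

Consider a set of nonzero cones that includes the rays, and subdivide in these
cones in a non-increasing order. By Theorem~\ref{thm_converse}, the resulting
complex is independent of the choice of that order exactly when the set is a
building set.

Now fix a building set~$\cg$. Theorem~\ref{thm_class} describes the
combinatorics of all sequences of stellar subdivisions that lead from $\Sigma$
to the subdivision with face poset $\cn(\cg)$. If $\Sigma$ is simplicial,
Theorem~\ref{thm_geom} applies, $\ci$ is the set of rays, and (a) is vacuous.
What remains is~(b), the analogue of the conditions in~\cite{Li,MS}.
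Furthermore, blowing up the remaining rays in the simplicial complex $\cl_i$
is trivial, so $\cl_i\cong\cn(\ch_i\cup\ci)$ by Theorem~\ref{thm_any}. Hence
{\it every intermediate fan in such a sequence has the nested set complex of a
building set as its face poset.}

\begin{expl}
For non-simplicial fans there are further admissible orders. Take the cone
$\sigma$ over a square, with rays $v_1,\dots,v_4$ in cyclic order, and order
the building set $\ci$ as $v_1,\sigma,v_2,v_3,v_4$. Condition (\ref{eq_inv})
concerns only the pair $v_1<\sigma$, and it holds with $c=v_3$. So the order is
admissible, although it violates~(a). The first step draws a diagonal of the
square, and the second subdivides that diagonal.
\end{expl}


\section{An outlook}

Theorem~\ref{thm_main} decides when all orders work, and
Theorem~\ref{thm_class} treats each single order when the centers are required
to be elements. One case is not settled. If $\cl$ has a three-element
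interval, we start from $\cl$ and not from its nerve, and the given order meets
a non-principal dominant transform, then we have only the sufficient condition
of Proposition~\ref{prop_cone}. We do not know whether it is necessary.

Our results on non-principal centers are purely combinatorial. It would be
interesting to know when the intermediate complexes $\Gamma_i$ record the
intersections of exceptional divisors and strict transforms in a sequence of
geometric blowups, for instance in the orders of~\cite{Li}.

\end{document}
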